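\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}

\begin{document}

\title[Linear approximation on convex sets]{Linear approximation on convex
sets: a short proof of the Brudnyi--Kalton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_2(n)$ be the least constant such that every continuous function on a
compact convex subset of $\R^n$, with second differences bounded by one, lies
within $w_2(n)$ of an affine function. Brudnyi and Kalton proved that
$$\tfrac12\log_2([\tfrac n2]+1)\le w_2(n)\le\tfrac12[\log_2n]+\tfrac54.$$
We give a short, self-contained proof, with $1$ in place of $\frac54$. The
induction on dimension used in earlier arguments is replaced by one
telescoping sum, whose terms are estimated by counting the jumps of a step
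function. Combined with random sampling, the same estimate gives elementary
proofs of sharper forms of their theorems on the simplex and on spaces of
type $p$.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Basic definitions.}
Throughout, $K$ is a compact convex subset of $\R^n$ and $\|\cdot\|_K$ is the
uniform norm on $K$. For a real function $f\in C(K)$ put
$$E_2(f):=\min_{\varphi\text{ affine}}\|f-\varphi\|_K,\qquad
\omega_2(f):=\max_{x,y\in K}\Big|f(x)+f(y)-2f\Big(\frac{x+y}2\Big)\Big|.$$
Neither quantity changes when an affine function is added to $f$. The
{\it Whitney constants} are
$$w_2(K):=\sup\{E_2(f):\ \omega_2(f)\le1\},\qquad
w_2(n):=\sup_{K\subset\R^n}w_2(K).$$
The constant $w_2(K)$ is an affine invariant of $K$. We write $[t]$ for the
integer part of $t$, and $S^n$ for the $n$-dimensional simplex whose vertices
are the unit vectors $e_0,\dots,e_n$ of $\R^{n+1}$.
\smallskip

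{\bf Prior results.}
Whitney \cite{W} showed that $w_2(1)=\frac12$. The theorem of Brudnyi and
Kalton \cite[Theorem 3.1]{BK} determines $w_2(n)$ up to an additive constant:
\begin{equation}\label{BK}
\frac12\log_2\Big(\Big[\frac n2\Big]+1\Big)\le w_2(n)\le
\frac12[\log_2n]+\frac54.
\end{equation}
Their upper estimate begins with duality, which reduces the problem to the
largest possible error $\beta_l$ in Jensen's equality for $l+1$ points. They
prove $\beta_{2l}\le\beta_l+\frac12$ by sorting the weights, pairing them and
choosing balancing signs. Whitney's theorem starts the induction, and finally
$\beta_l+\beta_m$ is estimated over all $l+m=n$. Kaire and Prymak \cite{KP}
rely on the same recursion in their study of convex functions.

The work closest to ours is that of Dilworth, Howard and Roberts. Their
theorem on approximately convex functions \cite[Section 2.1]{DHR} gives
$\beta_l\le\frac12\kappa(l)$, where
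$\kappa(l)=[\log_2l]+1+l\,2^{-[\log_2l]}$. They cut a convex combination into
two halves of equal weight and use induction on $l$. This requires solving a
recursion for $\kappa$ that involves a maximum over all cuts, by means of a
concavity lemma. It also requires a separate extremal argument for cuts that
fail to lower the dimension.
\smallskip

{\bf Discussion of the main results.}
Our purpose is to prove (\ref{BK}) without any recursion. We regard a convex
combination of $l+1$ points as the integral of a step function with $l$ jumps,
and average this function over dyadic intervals. Each bisection produces one
second difference, which vanishes unless the interval contains a jump. Hence
the error in Jensen's equality is at most
$$\frac k2+\frac l{2^k}\qquad\text{for every integer }k\ge0.$$
This bound is affine in $l$, so the two errors that arise from duality add up
to at most $k+n2^{-k}$, however the points are divided between them. That is
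the whole upper estimate. It involves no ordering of weights, no choice of
signs and no case distinction, and Whitney's bound $w_2(1)\le\frac12$ comes
out as a special case. The complete proof of (\ref{BK}) is in Sections 2
and 3. Its only outside ingredients are the separation theorem and
Carath\'eodory's theorem.

Several ideas are borrowed. A single bisection is the cut used in \cite{DHR},
and our slightly better constant can also be deduced by combining \cite{DHR}
with \cite[Proposition 3.2]{BK}; the contribution here is the proof. Counting
the dyadic intervals that contain a division point is familiar from the
interval algorithm of Han and Hoshi \cite{HH} for generating random variables.
The duality step is classical and is also the first step in \cite{BK}. The
example for the lower estimate is the one in \cite{BK}, built on Ribe's
function \cite{R}; we verify it directly.

Section 4 is not needed for (\ref{BK}). It treats two companion results from
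\cite[Section 3]{BK}. The first is that $w_2(S^n)/\log_2n\to\frac14$. The
original proof uses Kalton's representation by indicators of Banach lattices
\cite{K2}, together with theorems of Lozanovskii, Maurey--Pisier, Pisier and
John. We use a variance computation instead, and obtain the error term
$O(\log\log n)$. The second is the dimension-free estimate for unit balls in
terms of the type $p$ constant. Here the short proof also removes a term
$|\log(p-1)|$, an improvement suggested in \cite{BK}. Both proofs use Maurey's
method of approximating a mean by an empirical mean \cite{P}.

\section{Preliminary results}

{\bf Points of maximal error.}
The first lemma is the classical criterion for best approximation (see
\cite[Chapter 2]{S}). We include the usual proof.

\begin{Lem}\label{dual}
Suppose that $f\in C(K)$ and $\|f\|_K=E_2(f)=E>0$. Then there are two equal
convex combinations of points of $K$,
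$$\sum_{i=0}^la_ix_i=\sum_{i=0}^mb_iy_i,$$
with $l+m\le n$, such that $f(x_i)=E$ and $f(y_i)=-E$ for all $i$.
\end{Lem}

\begin{proof}
Consider the compact set $W:=\{f(x)\cdot(1,x):\ |f(x)|=E\}\subset\R^{n+1}$. If
its convex hull missed the origin, separation would give an affine $\psi$ with
$f\psi>0$ wherever $|f|=E$. By compactness, $\|f-t\psi\|_K<E$ for small $t>0$,
which is impossible. So, by Carath\'eodory's theorem, the origin is a convex
combination of at most $n+2$ points of $W$. The first coordinate shows that
the points with $f=E$ and those with $f=-E$ each carry total weight $\frac12$.
After the weights are doubled, the other coordinates give the required
equality.
\end{proof}

{\bf Dyadic averages of a step function.}
The second lemma is the main step.

\begin{Lem}\label{step}
Suppose that $f\in C(K)$ and $\omega_2(f)\le1$. For every convex combination
of points $x_0,\dots,x_l\in K$ and every integer $k\ge0$,
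$$\Big|\sum_{i=0}^la_if(x_i)-f\Big(\sum_{i=0}^la_ix_i\Big)\Big|
\le\frac k2+\frac l{2^k}.$$
\end{Lem}

\begin{proof}
Divide $[0,1)$ into consecutive half-open intervals of lengths
$a_0,\dots,a_l$, and let $\xi$ be the function equal to $x_i$ on the $i$th of
them. For a half-open dyadic interval $I\subset[0,1)$ let $\xi_I\in K$ be the
mean of $\xi$ over $I$, and put
$$s_j:=2^{-j}\sum_{|I|=2^{-j}}f(\xi_I).$$
Since $\xi$ has at most $l$ jumps, it is constant on all but at most $l$ of
the $2^j$ intervals in this sum. As $f$ is bounded, it follows that
$s_j\to\int_0^1f(\xi(t))\,dt=\sum a_if(x_i)$. Also $s_0=f(\sum a_ix_i)$.

If $I'$ and $I''$ are the halves of $I$, then
$\xi_I=\frac12(\xi_{I'}+\xi_{I''})$ and
$$s_{j+1}-s_j=2^{-j-1}\sum_{|I|=2^{-j}}
\big(f(\xi_{I'})+f(\xi_{I''})-2f(\xi_I)\big).$$
Each summand has modulus at most $1$, and vanishes if $\xi$ is constant on
$I$. Thus $|s_{j+1}-s_j|\le\min(\frac12,\,l\,2^{-j-1})$. Now sum over $j\ge0$,
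using the first bound for $j<k$ and the second for $j\ge k$.
\end{proof}

\section{Linear approximation on general convex sets}

The following theorem contains (\ref{BK}).

\begin{Thm}\label{main}
Let $n\ge1$ and $k=[\log_2n]$. Then
$$\frac12\log_2\Big(\Big[\frac n2\Big]+1\Big)\le w_2(n)\le
\frac12\Big(k+\frac n{2^k}\Big)<\frac12[\log_2n]+1.$$
Consequently $w_2(n)/\log_2n\to\frac12$ as $n\to\infty$.
\end{Thm}

\begin{proof}[Proof of the upper estimate]
Let $\omega_2(f)\le1$ and $E:=E_2(f)>0$. After subtracting a best affine
approximation we have $\|f\|_K=E$. Let $z$ be the common value of the two
convex combinations in Lemma \ref{dual}. By Lemma \ref{step},
$$E-f(z)\le\frac k2+\frac l{2^k},\qquad f(z)+E\le\frac k2+\frac m{2^k}.$$
Adding gives $2E\le k+n2^{-k}<k+2$.
\end{proof}

\begin{proof}[Proof of the lower estimate]
The function $\eta(t):=-t\log_2t$, with $\eta(0)=0$, is concave and hence
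subadditive on $[0,\infty)$. Since $2\eta(t/2)=\eta(t)+t$, this gives
$$0\le2\eta\Big(\frac{s+t}2\Big)-\eta(s)-\eta(t)\le s+t\qquad(s,t\ge0).$$
Summing over coordinates, we see that the second differences of the entropy
$H(x):=\sum_i\eta(x_i)$ on $S^m$ lie in $[-2,0]$. Therefore
$$f(x,y):=\tfrac12\big(H(x)-H(y)\big)$$
satisfies $\omega_2(f)\le1$ on $S^m\times S^m$. For $m=[n/2]$ this set has
dimension at most $n$.

Let $u$ be the centre of $S^m$. Then $f=\frac12\log_2(m+1)$ at the points
$(u,e_i)$, and $f=-\frac12\log_2(m+1)$ at the points $(e_i,u)$. Both families
have barycentre $(u,u)$. So for any affine $\varphi$ the means of $f-\varphi$
over the two families differ by $\log_2(m+1)$, and
$\|f-\varphi\|_K\ge\frac12\log_2(m+1)$.
\end{proof}

{\bf Remark.} For $n=1$ and $n=2$ the upper estimate equals the exact values
$\frac12$ and $1$ found in \cite{W} and \cite{BK}.

\section{Linear approximation on the simplex and on unit balls}

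We record two cases of Lemma \ref{step}. For two points the error is at most
$1$ (take $k=0$). For $N$ points it is at most
\begin{equation}\label{N}
1+\tfrac12\log_2N.
\end{equation}
To see this, take $k=\lceil\log_2N\rceil$ and $t=N2^{-k}$, and note that
$t\le1+\frac12\log_2t$ on $[\frac12,1]$ by concavity. All random vectors below
take finitely many values.

\begin{Thm}\label{simplex}
Let $n\ge1$ and $r=\lceil\log_2(n+1)\rceil$. Then
$$\frac14\log_2(n+1)\le w_2(S^n)\le\frac r4+\frac74\log_2r+\frac92.$$
\end{Thm}

\begin{proof}
For the lower estimate take $f=\frac12H$ and compare the centre with the
vertices, as in Section 3.

For the upper estimate let $\omega_2(f)\le1$. Subtract an affine function so
that $f(e_i)=0$ for all $i$, and extend $f$ to $\R^{n+1}_+$ by $f(tx)=tf(x)$
for $t\ge0$. For vectors in this cone, (\ref{N}) becomes
\begin{equation}\label{sum}
\Big|f\Big(\sum_{i=1}^Nv_i\Big)-\sum_{i=1}^Nf(v_i)\Big|
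\le(1+\tfrac12\log_2N)\sum_{i=1}^N\|v_i\|_1,
\end{equation}
and for $N=2$ the factor may be replaced by $1$. In particular, if $v$ has at
most $2^s$ nonzero coordinates, then
\begin{equation}\label{sparse}
|f(v)|\le(1+\tfrac s2)\|v\|_1.
\end{equation}
Write $v=\min(v,w)+(v-w)_+$ and $w=\min(v,w)+(w-v)_+$. The case $N=2$ and
(\ref{sparse}) with $s=r$ then give
\begin{equation}\label{near}
|f(v)-f(w)|\le\|v\|_1+\|w\|_1+(1+\tfrac r2)\|v-w\|_1.
\end{equation}

We claim that every random vector $\xi$ in $S^n$ satisfies
\begin{equation}\label{claim}
|2\E f(\xi)-f(\E\xi)|\le M:=\tfrac r2+\tfrac72\log_2r+9.
\end{equation}
This suffices. Indeed, if $E_2(f)>0$, apply Lemma \ref{dual} to $f$ minus a
best affine approximation. It provides $\xi$ and $\xi'$ with the same mean and
with $\E f(\xi)-\E f(\xi')=2E_2(f)$, so (\ref{claim}) gives $E_2(f)\le M/2$.

To prove the claim, write $\xi=\xi_1+\dots+\xi_r$. For $s<r$ the vector
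$\xi_s$ retains the coordinates of $\xi$ that lie in $(2^{-s},2^{1-s}]$, and
$\xi_r$ retains the rest. Each $\xi_s$ has at most $2^s$ nonzero coordinates,
none larger than $2^{1-s}$. In particular $\|\xi_s\|_2^2\le2^{1-s}$. Put
$u_s:=\E\xi_s$ and $p_s:=\|u_s\|_1=\E\|\xi_s\|_1$, so that $\sum p_s=1$.

Fix $s$ and let $\zeta$ be the average of $N=2^{r+1-s}r^4$ independent copies
of $\xi_s$. By the Cauchy--Schwarz inequality and independence,
$$\E\|\zeta-u_s\|_1\le\big(2^r\,\E\|\zeta-u_s\|_2^2\big)^{1/2}
\le\big(2^r2^{1-s}/N\big)^{1/2}=r^{-2}.$$
Hence (\ref{sparse}), (\ref{sum}) and (\ref{near}) give, respectively,
\begin{align*}
|\E f(\xi_s)|&\le(1+\tfrac s2)\,p_s,\\
|\E f(\xi_s)-\E f(\zeta)|&\le(1+\tfrac{r+1-s}2+2\log_2r)\,p_s,\\
|\E f(\zeta)-f(u_s)|&\le2p_s+\tfrac3{2r}.
\end{align*}
When these are added, the terms $\pm\frac s2$ cancel:
$$|2\E f(\xi_s)-f(u_s)|\le(\tfrac r2+2\log_2r+\tfrac92)\,p_s+\tfrac3{2r}.$$
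The right-hand sides sum over $s$ to $\frac r2+2\log_2r+6$. By (\ref{sum}),
replacing $\sum f(\xi_s)$ by $f(\xi)$ and $\sum f(u_s)$ by $f(\E\xi)$ costs at
most $3(1+\frac12\log_2r)$ in all. This proves (\ref{claim}).
\end{proof}

Finally, let $X$ be a nonzero finite-dimensional normed space with unit ball
$B_X$. For $1<p\le2$, its type $p$ constant $T_p(X)$ is the least $T$ such
that $\E\|\sum\epsilon_ix_i\|^p\le T^p\sum\|x_i\|^p$ for all finite sequences
in $X$, where the $\epsilon_i$ are independent uniform random signs.

\begin{Thm}\label{type}
If $1<p\le2$ and $\frac1p+\frac1q=1$, then
$$w_2(B_X)\le q\log_2\big(4T_p(X)\big)+6.$$
\end{Thm}

\begin{proof}
As before, we may assume that $\omega_2(f)\le1$ and
$\|f\|_{B_X}=E_2(f)=E>0$. Lemma \ref{dual} gives random vectors $\xi,\xi'$ in
$B_X$ with equal means, such that $f(\xi)=E$ and $f(\xi')=-E$. Let
$k=\lceil q\log_2(4T_p(X))\rceil$ and take $N=2^k$ independent copies
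$(\xi_i,\xi_i')$ of this pair. By symmetrization,
$$\E\Big\|\frac1N\sum_{i=1}^N(\xi_i-\xi_i')\Big\|
\le\frac2N\,\E\Big\|\sum_{i=1}^N\epsilon_i(\xi_i-\xi_i')\Big\|
\le4T_p(X)N^{-1/q}\le1.$$
So for some outcome the averages $x=\frac1N\sum\xi_i$ and
$y=\frac1N\sum\xi_i'$ satisfy $v:=x-y\in B_X$. By (\ref{N}),
$$f(x)-f(y)\ge2E-k-2.$$
On the other hand $\frac23x+\frac13(-v)=\frac23y+\frac13v$. The two-point
estimate, applied to both sides, gives
$\frac23(f(x)-f(y))\le2+\frac23E$. Thus $2E-k-2\le3+E$, that is,
$E\le k+5$.
\end{proof}

\end{document}
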